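\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\done}{\quad$\blacksquare$\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{The Converse of the Multisymplectic Form Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multisymplectic form formula says that the boundary data of the first
variations of a solution form an isotropic subspace. This paper asks
whether that subspace is Lagrangian, so that the formula characterizes
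these data. For scalar field theories and sigma models without trapped
rays, in any dimension and signature, we prove that it is Lagrangian
whenever the characteristic points of the boundary are nondegenerate, a
condition satisfied by an open and dense set of domains. On every Lipschitz
domain its weak closure is Lagrangian. For the flat wave equation, Cattaneo
and Mnev conjectured that no condition on the boundary is needed. We
disprove this, in every indefinite signature, with a convex real analytic
domain. In the Minkowski plane we give a necessary and sufficient condition
for all boundaries of finite type, in terms of the greatest common divisor
of their orders of contact with light rays.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to strengthen the multisymplectic form formula
of Marsden, Patrick and Shkoller [1998, Theorem 4.1] from a necessary
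condition to a necessary and sufficient one. If $\phi$ solves the
Euler--Lagrange equations on a compact region $U$, their formula reads
\begin{equation}\label{msff}
\int_{\partial U}(j^1\phi)^*\bigl[j^1V\ip j^1W\ip\Omega_{\mathcal L}\bigr]=0
\end{equation}
for all first variations $V$ and $W$ at $\phi$. The converse would say that
a variation $V$ which satisfies (\ref{msff}) for every first variation $W$
has the boundary data of a first variation. In symplectic terms,
(\ref{msff}) says that the space $\cR$ of these boundary data is isotropic,
and the converse says that $\cR$ is Lagrangian. For regular mechanical
systems the converse follows by counting dimensions. In field theory it is
an existence theorem, with Cauchy data prescribed on a closed hypersurface
that in general has spacelike, timelike and lightlike points.

The symplectic description of boundary data goes back to Lawruk,
\'Sniatycki and Tulczyjew [1975], and was linked with (\ref{msff}) by
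Vankerschaver, Liao and Leok [2013]. The Lagrangian property is a basic
requirement in the approach to field theories with boundary of Cattaneo,
Mnev and Reshetikhin [2012]. It is known when a well-posed boundary or
initial value problem is available, as for the Laplace equation or for the
region between two Cauchy surfaces.

The closest earlier work is that of Cattaneo and Mnev [2014]. They proved
that $\cR$ is Lagrangian for the massless wave equation on a compact domain
of the Minkowski plane whose boundary has nonzero curvature at its
lightlike points, extended this to a class of curved surfaces, and showed
that it fails on Misner space. Their proof uses the splitting into left- and
right-moving waves. They conjectured that $\cR$ is Lagrangian for every
compact oriented manifold with boundary that embeds isometrically in a
space with constant metric, and so in particular for every smooth compact
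domain in such a space. We know of no earlier result for general domains in
higher dimensions.

For $L^2$ solutions and generalized traces, orthogonality conditions of this
kind belong to the theory of boundary problems of Vishik [1952] and
H\"ormander [1955]; they were developed as moment problems by Burskii [1996],
[2007]. The difficulty here is to obtain a solution that is smooth up to the
characteristic points of the boundary. We use the propagation of
singularities of Duistermaat and H\"ormander [1972], and adapt the
parametrix of Melrose and Uhlmann [1979]. The main new step shows that a
solution supported in $U$ cannot acquire a singularity along a ray as that
ray passes a nondegenerate characteristic point.

\paragraph{Outline of paper.}
\begin{itemize}
\item[\S2] We define the boundary phase space and the class of field
theories to be treated. It contains every first order scalar theory and
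every sigma model, linear or not, provided no ray is trapped in $U$.

\item[\S3] We show that on every Lipschitz domain (\ref{msff})
characterizes the smooth boundary data of finite energy first variations,
and that the weak closure of $\cR$ is Lagrangian (Theorem \ref{weak}).

\item[\S4] We prove the main result, Theorem \ref{main}: $\cR$ itself is
Lagrangian if the characteristic points of $\partial U$ are nondegenerate.
This holds for generic domains, in every dimension and signature. Some
degenerate points are also allowed.

\item[\S5] We specialize to the flat wave equation. The conjecture of
Cattaneo and Mnev is false in every indefinite signature (Theorem
\ref{counter}). In the plane we determine exactly which boundaries of finite
type, and hence which analytic boundaries, satisfy it (Theorem \ref{plane}).

\item[\S6] We indicate what remains open.
\end{itemize}

\section{The Boundary Phase Space}

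\paragraph{First variations.}
Let $Y\to X$ be a fiber bundle over an oriented manifold of dimension
$n+1\ge2$, and let $\mathcal L=L(x^\mu,y^A,v^A_\mu)\,d^{n+1}x$ be a smooth
Lagrangian density on $J^1Y$. Let $U\subset X$ be a compact domain with
Lipschitz boundary, and fix a solution $\phi$ of the Euler--Lagrange
equations on $U$. Throughout, \emph{smooth on $U$} means smooth up to the
boundary.

Vertical variations of $\phi$ are sections of $E=\phi^*VY$. Nothing is lost
by restricting to them, since a vector tangent to $j^1\phi$ contributes
nothing to (\ref{msff}). With the derivatives of $L$ evaluated along
$j^1\phi$, put
\begin{align*}
\Pi^\mu_A(u)&=\frac{\partial^2L}{\partial v^A_\mu\partial v^B_\nu}\,
\partial_\nu u^B+\frac{\partial^2L}{\partial v^A_\mu\partial y^B}\,u^B,\\
(Ju)_A&=\Bigl(\frac{\partial^2L}{\partial y^A\partial y^B}\,u^B
+\frac{\partial^2L}{\partial y^A\partial v^B_\nu}\,\partial_\nu u^B
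-\partial_\mu\Pi^\mu_A(u)\Bigr)d^{n+1}x .
\end{align*}
The {\bfi Jacobi operator} $J$ is the linearization of the Euler--Lagrange
equations, and the space of {\bfi first variations} is
$\cF=\{u\in C^\infty(U,E)\mid Ju=0\}$. For $u,v\in C^\infty(U,E)$, the left
side of (\ref{msff}) is
\begin{equation}\label{green}
\omega(u,v)=\int_{\partial U}\bigl(v^A\Pi^\mu_A(u)-u^A\Pi^\mu_A(v)\bigr)d^nx_\mu
=\int_U(u\cdot Jv-v\cdot Ju).
\end{equation}

\begin{defn}
The {\bfi boundary phase space} is $\cB=C^\infty(U,E)/\cK$, where $\cK$ is
the kernel of $\omega$. The class $[u]\in\cB$ is the {\bfi boundary datum}
of $u$. We write $\cR$ for the image of $\cF$ in $\cB$, and $\cR^\perp$ for
its $\omega$-orthogonal. A subspace is {\bfi Lagrangian} if it equals its
orthogonal.
\end{defn}

For the wave equation these are the definitions of Cattaneo and Mnev
[2014]. The multisymplectic form formula is the inclusion
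$\cR\subseteq\cR^\perp$.

We replace $X$ by a neighborhood of $U$, to which we extend $E$ and the
formally symmetric operator $J$. We write $1_Uu$ for the extension of $u$ by
zero, and $\mathcal E'_U$ and $H^s_U$ for the distributions and the $H^s$
sections on $X$ that are supported in $U$. By (\ref{green}),
\begin{equation}\label{kernel}
u\in\cK\quad\Longleftrightarrow\quad J(1_Uu)=1_UJu .
\end{equation}

\paragraph{The class of theories.}
\begin{defn}
We say that $J$ has {\bfi scalar symbol} if
\[
\frac{\partial^2L}{\partial v^A_\mu\partial v^B_\nu}\,\xi_\mu\xi_\nu
=p(x,\xi)\,\kappa_{AB}(x),\qquad p(x,\xi)=g^{\mu\nu}(x)\xi_\mu\xi_\nu,
\]
with $g$ and $\kappa$ smooth, real and symmetric, and $\kappa$
nondegenerate. A {\bfi ray} is an integral curve of the Hamiltonian vector
field $H_p$ in $\{p=0\}\subset T^*X\setminus0$. We call $U$
{\bfi nontrapping} if every ray through a point over $U$ leaves $U$ in both
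directions.
\end{defn}

Every theory with one-dimensional fibers has scalar symbol, and so does
every sigma model with a potential. The tensor $g$ may have any signature
and may degenerate. If $g$ is a metric, the rays are its null geodesics, and
all compact domains in a globally hyperbolic spacetime or in a flat space
$\mathbb R^{n+1}$ are nontrapping.

When $J$ has scalar symbol we choose the extension to $X$ with the same
property. Then $P=\kappa^{-1}J$ acts on sections of $E$ and has principal
part $-g^{\mu\nu}\partial_\mu\partial_\nu$. We use the following form of the
theorem on {\bfi propagation of singularities} (Duistermaat and H\"ormander
[1972]; H\"ormander [1985, \S26.1]). Its proof applies equally to systems
with real scalar principal symbol; see also Dencker [1982].
\begin{quote}\it
The set $\WF(z)\setminus\WF(Pz)$ lies in $\{p=0\}$, and is invariant under
the flow of $H_p$ in the complement of $\WF(Pz)$. If $Pz\in H^s$, the set
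where $z$ is not microlocally in $H^{s+1}$ lies in $\{p=0\}$ and is a union
of rays.
\end{quote}
No such union can lie over a nontrapping domain. Hence scalar symbol and
nontrapping together imply that, for every $s$,
\begin{equation}\label{gain}
z\in\mathcal E'_U\ \text{ and }\ Jz\in H^s\quad\Longrightarrow\quad z\in H^{s+1}.
\end{equation}

\section{The Converse on an Arbitrary Domain}

In this section we use only (\ref{gain}). We say that $w\in H^1(U,E)$ is a
{\bfi finite energy first variation with boundary datum} $[u]$ if
\begin{equation}\label{zeq}
z=1_U(u-w)\quad\text{satisfies}\quad z\in H^1_U,\qquad Jz=1_UJu .
\end{equation}
This says that $Jw=0$ inside $U$, and that $w$ has the same boundary values
and normal flux as $u$.

\begin{thm}[Weak converse]\label{weak}
Let $U$ be a compact Lipschitz domain on which (\ref{gain}) holds.
\begin{itemize}
\item[(a)] A section $u\in C^\infty(U,E)$ satisfies $\omega(u,v)=0$ for all
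$v\in\cF$ if and only if $[u]$ is the boundary datum of a finite energy
first variation.
\item[(b)] The space $\cR^\perp$ is Lagrangian. It is the closure of $\cR$
in the weak topology defined by $\omega$, and the only Lagrangian subspace
containing $\cR$.
\end{itemize}
\end{thm}

\paragraph{Proof.}
The first step is the usual duality argument for operators of real
principal type. Give $D_s=\{z\in H^s_U\mid Jz\in H^s\}$ the graph norm. By
(\ref{gain}) and the closed graph theorem, $D_s$ embeds continuously in
$H^{s+1}_U$, and hence compactly in $H^s_U$. It follows that
$J:D_s\to H^s_U$ has closed range. By (\ref{gain}) again, this range is
$J\mathcal E'_U\cap H^s_U$.

The dual of the Fr\'echet space $C^\infty(U,E)$ consists of the
distributions supported in $U$, and the polar of a neighborhood of zero is a
closed, bounded, convex subset of some $H^s_U$. Its intersection with
$J\mathcal E'_U$ is therefore weakly compact in $H^s_U$, and so weak$^*$
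closed. By the Krein--\v Smulian theorem (Schaefer [1971, IV.6.4]), a
subspace of the dual of a Fr\'echet space whose intersection with each such
polar is weak$^*$ closed is itself weak$^*$ closed. Since $J$ is symmetric,
the sections annihilated by $J\mathcal E'_U$ are exactly those in $\cF$.
Thus $J\mathcal E'_U$ is the annihilator of $\cF$.

By (\ref{green}), $[u]\in\cR^\perp$ if and only if $1_UJu$ annihilates
$\cF$, that is, if and only if $1_UJu=Jz$ for some $z\in\mathcal E'_U$. As
$1_UJu\in L^2$, any such $z$ is in $H^1_U$. Taking $w=u-z$ proves (a).

For (b), let $[u_1],[u_2]\in\cR^\perp$, choose $z_1,z_2$ as in (\ref{zeq}),
and extend $u_1,u_2$ smoothly to $X$. Then
\[
\int_Uu_1\cdot Ju_2=\langle u_1,Jz_2\rangle=\langle Ju_1,z_2\rangle
=\langle Jz_1,z_2\rangle .
\]
The last expression is symmetric in $z_1$ and $z_2$, because both are
compactly supported $H^1$ sections. Hence $\omega(u_1,u_2)=0$, so that
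$\cR^\perp\subseteq\cR^{\perp\perp}$. The reverse inclusion follows from
$\cR\subseteq\cR^\perp$. Finally, $\cR^{\perp\perp}$ is the weak closure of
$\cR$, and any Lagrangian subspace containing $\cR$ lies between
$\cR^{\perp\perp}$ and $\cR^\perp$.
\done

The full converse is thereby reduced to a question of regularity.

\begin{cor}\label{criterion}
Assume (\ref{gain}). Suppose that every $z\in H^1_U$ with $Jz=1_Uf$, where
$f$ is smooth on $U$, is itself smooth on $U$. Then $\cR$ is Lagrangian.
\end{cor}

\paragraph{Proof.}
Let $[u]\in\cR^\perp$. The section $z$ in (\ref{zeq}) equals $1_Uk$ with $k$
smooth on $U$, and $Jk=Ju$ on $U$. Thus $u-k\in\cF$, while $k\in\cK$ by
(\ref{kernel}).
\done

\paragraph{Remark.}
Nontrapping cannot be omitted even in Theorem \ref{weak}(b), as the Misner
example of Cattaneo and Mnev shows. Take
$L=\frac12t\phi_t^2-\phi_t\phi_x$ on $[-1,1]\times S^1$. If $v\in\cF$, then
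$tv_t-2v_x$ is independent of $t$, so $h=v-v|_{t=0}$ satisfies $th_t=2h_x$.
Thus $h$ is constant along curves that spiral into $t=0$, and $h=0$. Hence
$\cF$ consists of the functions of $x$. Let $u_a=\chi(t)a(x+2\log t)$, where
$\chi$ is supported in $t>0$ and equals $1$ near $t=1$. By (\ref{green}),
$[u_a]\in\cR^\perp$ and $\omega(u_a,u_b)=\pm2\int a'b\,dx$, so $\cR^\perp$
is not isotropic.

\section{The Converse for Smooth First Variations}

\paragraph{Characteristic points.}
We now assume that $J$ has scalar symbol and that $U=\{\rho\ge0\}$, where
$\rho$ is smooth and $d\rho\ne0$ on $\partial U$. Put
\[
q=p(x,d\rho)\big|_{\partial U},\qquad\Sigma=\{x\in\partial U\mid q(x)=0\}.
\]
The points of $\Sigma$ are the {\bfi characteristic points}; for a metric
$g$, they are the lightlike points of the boundary. Such a point is
{\bfi nondegenerate} if $dq\ne0$ there. The nondegenerate points form a
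hypersurface $\Sigma_{\rm reg}$ of $\partial U$. Neither $\Sigma$ nor
$\Sigma_{\rm reg}$ depends on the choice of $\rho$.

\begin{thm}[Converse of the multisymplectic form formula]\label{main}
Let $J$ have scalar symbol, and let $U$ be a compact nontrapping domain with
smooth boundary. If every characteristic point is nondegenerate, then $\cR$
is Lagrangian. That is, for $u\in C^\infty(U,E)$,
\[
\int_{\partial U}(j^1\phi)^*\bigl[j^1u\ip j^1v\ip\Omega_{\mathcal L}\bigr]=0
\quad\text{for all }v\in\cF
\]
if and only if $u$ has the boundary datum of a smooth first variation.

More generally, $\cR$ is Lagrangian if
\begin{itemize}
\item[(i)] $\Sigma\setminus\Sigma_{\rm reg}$ has $(n-1)$-dimensional
Hausdorff measure zero, and
\item[(ii)] every smooth function on $\partial U$ that vanishes on
$\Sigma_{\rm reg}$ is a smooth multiple of $q$.
\end{itemize}
\end{thm}

No convexity is assumed, and a ray may touch the boundary at several
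characteristic points. Before the proof, we record how often the hypotheses
hold.

\begin{prop}\label{generic}
(a) Let $p$ be fixed on $X$. Among smooth compact nontrapping domains, those
with only nondegenerate characteristic points form an open and dense set in
the $C^\infty$ topology.

(b) Conditions (i) and (ii) hold if $q$ is real analytic and, at each point
of $\Sigma$, its germ is nonzero and generates the ideal of analytic germs
vanishing on $\Sigma$.
\end{prop}

\paragraph{Proof.}
(a) Nontrapping and nondegeneracy are open conditions. Since no ray over $U$
is stationary, $dp\ne0$ on $\{p=0\}$ near $U$. So the equations $\rho=0$,
$p(x,d\rho)=0$ define a codimension two submanifold of the space of
$1$-jets with $d\rho\ne0$. Nondegeneracy says that $j^1\rho$ is transverse
to it, and density follows from Thom's transversality theorem.

(b) At a point where $\Sigma$ is an analytic submanifold, the hypothesis
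forces its codimension to be one and $dq\ne0$. Such points are dense in
$\Sigma$, and the others form a set of dimension at most $n-2$. This gives
(i). The hypothesis also makes $\Sigma$ coherent. A smooth germ vanishing on
a coherent real analytic set is a smooth combination of generators of its
analytic ideal (Malgrange [1966, Theorem VI.3.10]), and a partition of unity
gives (ii).
\done

\paragraph{Quiet points.}
Let $\Lambda$ be the conormal bundle of $\partial U$ with the zero section
removed. Then $\WF(1_Uf)\subseteq\Lambda$ whenever $f$ is smooth on $U$. For
$x\in\Sigma$, let $\gamma_x$ be the ray with $\gamma_x(0)=(x,d\rho(x))$.

Near $x_0\in\Sigma_{\rm reg}$ we use coordinates $(t,y)=(t,y_1,y')$ centered
at $x_0$, with $t=\rho$ and $q=y_1$. In the dual coordinates $(\tau,\eta)$
we have $\Lambda=\{t=0,\ \eta=0\}$, and on $\Lambda$
\begin{equation}\label{transverse}
H_p\,\eta_1=-\partial p/\partial y_1=-\tau^2\ne0 .
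\end{equation}
So there is $\delta>0$ such that, for all $x\in\Sigma$ near $x_0$, the ray
$\gamma_x(s)$ misses $\Lambda$ for $0<|s|\le\delta$.

Suppose that $z$ is a real $L^2$ section satisfying
\begin{equation}\label{problem}
z=0\ \text{ outside }U,\qquad Pz=1_Uf,\qquad f\text{ smooth on }U .
\end{equation}
By propagation of singularities, each of the arcs $\gamma_x([-\delta,0))$
and $\gamma_x((0,\delta])$ is either contained in $\WF(z)$ or disjoint from
it. We call $x\in\Sigma_{\rm reg}$ {\bfi quiet} if at least one of them is
disjoint from it. Since $\WF(z)$ is closed, the quiet points form an open
subset of $\Sigma_{\rm reg}$.

The next lemma is the heart of the proof. It needs (\ref{problem}) only near
$x_0$.

\begin{lemma}\label{key}
Let $z$ satisfy (\ref{problem}), and let $x_0$ be quiet. If $f=\rho^kf_k$
near $x_0$, with $k\ge0$ and $f_k$ smooth, then $f_k(x_0)=0$.
\end{lemma}

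\paragraph{Proof.}
Replacing $(P,f)$ by $(-P,-f)$ if necessary, we may assume that
$\gamma_{x_0}(s)\notin\WF(z)$ for small $s<0$. We use the coordinates above,
trivialize $E$, and write $\langle z,v\rangle=\int z\cdot v\,dt\,dy$. The
transpose $P^T$ has the same principal part as $P$. For a real vector-valued
test function $\psi$ supported close to $x_0$, put
\[
I(\lambda)=\langle z,e^{-i\lambda t}\psi\rangle .
\]
We compute the leading term of $I(\lambda)$ as $\lambda\to+\infty$, and then
compare it with the support of $z$.

\smallskip\noindent\emph{Step 1: transport along the rays.}
Solve the Hamilton--Jacobi equation
\[
\partial_sS=p(x,d_xS),\qquad S(0,x)=t,
\]
for $0\le s\le2\delta$ and $x$ in a small box $O$ about $x_0$. The graph of
$d_xS(s,\cdot)$ is obtained from the graph of $dt$ by the flow
$\exp(-sH_p)$. Since $S(0,0,y)=0$ and $\partial_sS(0,0,y)=y_1$, we may write
\begin{equation}\label{phase}
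S(s,0,y)=s\,Q(s,y),\qquad Q(0,y)=y_1 .
\end{equation}
Taking first $O$ and then $\delta$ small, we arrange that $f=t^kf_k$ on
$O\cap U$, that $\partial_tS>0$ and $\partial Q/\partial y_1>0$, and that
$\gamma_{x_0}(-s)$ lies over $O$ and outside $\WF(z)$ for $0<s\le2\delta$.
We then take the support of $\psi$ so small that the sets
\[
\Gamma_s=\exp(-sH_p)\{(x,dt)\mid x\in\operatorname{supp}\psi\}
\]
lie over $O$ for $0\le s\le2\delta$, and miss $\WF(z)$ for
$\delta\le s\le2\delta$.

For any amplitude $a(s,x)$ we have
\[
(P^T-i\lambda\partial_s)(e^{-i\lambda S}a)
=e^{-i\lambda S}\bigl(-i\lambda\,Ta+P^Ta\bigr),
\]
where $T=\partial_s-\partial_\xi p(x,d_xS)\cdot\partial_x+C(s,x)$ and $C$ is
a smooth matrix. Solve the transport equations
\[
Ta_0=0,\quad a_0|_{s=0}=\psi;\qquad
Ta_j=-iP^Ta_{j-1},\quad a_j|_{s=0}=0\quad(1\le j\le k+3).
\]
Each $a_j(s,\cdot)$ is supported in the projection of $\Gamma_s$. Put
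$u_s=e^{-i\lambda S}\sum_j\lambda^{-j}a_j$. Then
$P^Tu_s-i\lambda\partial_su_s=O(\lambda^{-k-3})$ uniformly, and so
\[
\langle1_Uf,u_s\rangle=i\lambda\,\partial_s\langle z,u_s\rangle+O(\lambda^{-k-3}).
\]
For $\delta\le s\le2\delta$, the covectors $d_xS$ over the support of $u_s$
miss $\WF(z)$. Hence $\langle z,u_s\rangle=O(\lambda^{-\infty})$ uniformly
on that interval, by the characterization of the wave front set through
oscillatory test functions (Duistermaat [1996, Proposition 1.3.2]). Let
$\theta(s)$ be smooth, equal to $1$ for $s\le\delta$ and to $0$ for $s$ near
and beyond $2\delta$. Multiplying by $\theta$ and integrating by parts in
$s$, we obtain
\begin{equation}\label{duhamel}
-i\lambda I(\lambda)=\int_0^\infty\theta(s)\langle1_Uf,u_s\rangle\,ds
+O(\lambda^{-k-3}).
\end{equation}

\smallskip\noindent\emph{Step 2: the leading term.}
Since $\partial_tS>0$, we can integrate by parts in $t$ over $t\ge0$. By
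(\ref{phase}), the right side of (\ref{duhamel}) becomes
\[
k!\,(i\lambda)^{-k-1}\int_0^\infty\!\!\int e^{-i\lambda sQ}
\bigl(b_0+\lambda^{-1}b_1\bigr)\,dy\,ds+O(\lambda^{-k-3}),
\]
where $b_0(s,y)$ and $b_1(s,y)$ are smooth, compactly supported and
independent of $\lambda$, and $b_0(0,y)=(f_k\cdot\psi)(0,y)$.

Let $b$ be either of them. Replace the variable $y_1$ by $Q$; this change is
the identity at $s=0$. Let $\hat b(s,\sigma)$ be the Fourier transform in
$Q$ of the new amplitude, integrated over $y'$. Both $\hat b$ and
$\partial_s\hat b$ decrease rapidly in $\sigma$, uniformly in $s$. Therefore
\[
\int_0^\infty\!\!\int e^{-i\lambda sQ}b\,dy\,ds
=\frac1\lambda\int_0^\infty\hat b(\sigma/\lambda,\sigma)\,d\sigma
=\frac1\lambda\int_0^\infty\hat b(0,\sigma)\,d\sigma+O(\lambda^{-2}).
\]
Now $\int_0^\infty e^{-i\sigma y_1}d\sigma=\pi\delta_0(y_1)-i\,{\rm pv}(1/y_1)$.
Substituting in (\ref{duhamel}), we find that
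$F(\lambda)=(i\lambda)^{k+3}I(\lambda)$ satisfies
\begin{equation}\label{limit}
\lim_{\lambda\to+\infty}F(\lambda)=-k!\,(B+i\pi A),
\end{equation}
with the real numbers
\[
A=\int(f_k\cdot\psi)(0,0,y')\,dy',\qquad
B={\rm pv}\!\int\frac{(f_k\cdot\psi)(0,y)}{y_1}\,dy .
\]
When $n=1$, the first integral means evaluation at $x_0$.

\smallskip\noindent\emph{Step 3: the support condition.}
Since $z$ and $\psi$ are real, $F(-\lambda)=\overline{F(\lambda)}$ for real
$\lambda$. So $F$ tends to $-k!\,(B-i\pi A)$ as $\lambda\to-\infty$. Since
$z\cdot\psi$ is integrable and compactly supported in $t\ge0$, the function
$F$ is entire and polynomially bounded in $\operatorname{Im}\lambda\le0$.
Being bounded on the real axis, it is bounded in that half-plane by the
Phragm\'en--Lindel\"of principle. By Lindel\"of's theorem, if a bounded
holomorphic function in a sector has limits along both bounding half-lines,
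these limits are equal (Titchmarsh [1939, \S\S5.6--5.64]). Hence $A=0$. As
$\psi$ is arbitrary near $x_0$, we conclude that $f_k(x_0)=0$.
\done

The use of holomorphy in Step 3 is in the spirit of the transmission
condition for elliptic boundary problems. Here it removes the poles that
would otherwise appear when one solves for the Taylor series of $z$.

\begin{lemma}\label{taylor}
Let $z$ satisfy (\ref{problem}). Let $O\subseteq\partial U$ be open, and let
$Z\subseteq O$ be a set of quiet points such that every smooth function on
$O$ vanishing on $Z$ is a smooth multiple of $q$. Then there is a smooth
section $\tilde z=O(\rho^2)$, defined near $O$, such that
$P(z-1_U\tilde z)$ is smooth near $O$.
\end{lemma}

\paragraph{Proof.}
Fix a collar of $\partial U$, and use it to extend sections from $O$.
Suppose that we have found $z_k=\sum_{j<k}\rho^{j+2}c_j$ with
$f-Pz_k=\rho^kf_k$, starting from $z_0=0$. Since $z_k=O(\rho^2)$, we have
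\[
P(z-1_Uz_k)=1_U\rho^kf_k .
\]
The wave front sets of $z$ and $z-1_Uz_k$ agree outside $\Lambda$, so the
points of $Z$ are quiet for both. By Lemma \ref{key}, $f_k$ vanishes on $Z$,
and hence $f_k|_O=qh$ with $h$ smooth. Now
\[
P(\rho^{k+2}c)=-(k+1)(k+2)\,q\,\rho^kc+O(\rho^{k+1}),
\]
so the choice $c_k=-h/((k+1)(k+2))$ continues the induction. By Borel's
lemma there is a smooth $\tilde z$ with Taylor series $\sum\rho^{j+2}c_j$.
Then $f-P\tilde z$ vanishes to infinite order on $O$, and
$P(z-1_U\tilde z)=1_U(f-P\tilde z)$ is smooth near $O$.
\done

\begin{lemma}\label{cross}
If $x_0$ is quiet, then $\gamma_{x_0}(s)\notin\WF(z)$ for all small $s\ne0$,
of either sign.
\end{lemma}

\paragraph{Proof.}
Choose a neighborhood $O$ of $x_0$ in $\partial U$ in which all
characteristic points are nondegenerate and quiet. Hadamard's lemma shows
that Lemma \ref{taylor} applies with $Z=O\cap\Sigma$. The section
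$z-1_U\tilde z$ solves an equation with smooth right side near $x_0$, and is
microlocally smooth along $\gamma_{x_0}$ on one side of $s=0$. By
propagation of singularities it is microlocally smooth on both sides. Since
$\WF(1_U\tilde z)\subseteq\Lambda$, the lemma follows.
\done

\paragraph{Proof of Theorem \ref{main}.}
If all characteristic points are nondegenerate, then (i) is trivial and (ii)
is Hadamard's lemma. So we assume (i) and (ii). By Corollary
\ref{criterion}, it suffices to show that any $z$ satisfying (\ref{problem})
is smooth on $U$.

Let $Z$ be the set of $x\in\Sigma_{\rm reg}$ for which $\gamma_x$ meets
$\Lambda$ only over nondegenerate points. We claim that every $x\in Z$ is
quiet. Choose $s_0<0$ such that $\gamma_x(s_0)$ lies outside $U$, and hence
outside $\WF(z)$. By (\ref{transverse}), the times in $[s_0,0]$ at which
$\gamma_x$ meets $\Lambda$ are isolated, so there are finitely many of them,
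say $s_1<\dots<s_r=0$. Let $x_j$ be the base point of $\gamma_x(s_j)$.

By propagation of singularities, $\gamma_x$ misses $\WF(z)$ on $[s_0,s_1)$.
The covector $\gamma_x(s_1)$ is a nonzero multiple of $d\rho(x_1)$. Since
$p$ is quadratic and $z$ is real, multiplication of covectors by a nonzero
real number preserves both $\WF(z)$ and the unparametrized rays. Hence $x_1$
is quiet. Lemma \ref{cross} and propagation of singularities then show that
$\gamma_x$ misses $\WF(z)$ on $(s_1,s_2)$. Continuing in this way we reach
$x_r=x$, which proves the claim.

Next, $Z$ is dense in $\Sigma_{\rm reg}$. This is clear if there are no
degenerate points. In general, regard the rays as curves in the cosphere
bundle. By (i), the union of the rays that meet $\Lambda$ over a degenerate
point has $n$-dimensional Hausdorff measure zero. By (\ref{transverse}), the
map $(x,s)\mapsto\gamma_x(s)$ locally embeds the $n$-manifold
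$\Sigma_{\rm reg}\times(-\delta,\delta)$, and it sends
$(\Sigma_{\rm reg}\setminus Z)\times(-\delta,\delta)$ into that union. So
$\Sigma_{\rm reg}\setminus Z$ has measure zero in $\Sigma_{\rm reg}$.

By (ii), Lemma \ref{taylor} now applies with $O=\partial U$. We cut off
$\tilde z$ away from the boundary. Then $z-1_U\tilde z$ is supported in $U$,
and its image under $P$ is smooth on $X$. By (\ref{gain}), it is smooth on
$X$. Hence $z$ is smooth on $U$.
\done

\section{The Wave Equation in Flat Space}

Let $g$ be a constant nondegenerate indefinite metric on $\mathbb R^{n+1}$,
and let $L=\frac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. We identify
$J$ with $-\Box=-g^{\mu\nu}\partial_\mu\partial_\nu$. All domains in this
section are compact with smooth boundary, and they are automatically
nontrapping.

\subsection{Arbitrary dimension}

We may take $d\rho=\nu$ on $\partial U$, where $\nu$ is the Euclidean unit
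conormal. At a lightlike point, $\ell^\mu=g^{\mu\sigma}\nu_\sigma$ is a null
vector tangent to the boundary, and $dq=\pm2\,\mathrm{II}(\ell,\cdot)$, where
$\mathrm{II}$ is the Euclidean second fundamental form. Theorem \ref{main}
gives the following result, whose case $n=1$ is the main theorem of Cattaneo
and Mnev [2014].

\begin{cor}\label{flat}
If $\mathrm{II}(\ell,\cdot)\ne0$ at every lightlike point of $\partial U$,
then $\cR$ is Lagrangian. In particular this holds if the Gauss--Kronecker
curvature is nonzero at these points, as it is for every ellipsoid.
\end{cor}

Some condition on the boundary is necessary. Our counterexamples come from
singular solutions with smooth boundary data.

\begin{lemma}\label{singular}
Let $w\in C^1(U)$ satisfy $\Box w=0$ in the interior of $U$, in the sense of
distributions. Suppose that $w$ and all components of $dw$ have smooth
restrictions to $\partial U$, and choose $u\in C^\infty(U)$ with the same
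$1$-jet as $w$ along $\partial U$. Then $[u]\in\cR^\perp$, and $[u]\in\cR$
only if $w\in C^\infty(U)$.
\end{lemma}

\paragraph{Proof.}
The function $z=1_U(u-w)$ is $C^1$ on $\mathbb R^{n+1}$, and $dz$ vanishes
on $\partial U$. Cutting off $dz$ at distance $\epsilon$ from the boundary
and letting $\epsilon\to0$ shows that $\Box z=1_U\Box u$. By Theorem
\ref{weak}(a), $[u]\in\cR^\perp$. Suppose that $u=v+k$ with $v\in\cF$ and
$k\in\cK$. By (\ref{kernel}), $z-1_Uk$ is a compactly supported solution of
the wave equation, and the Fourier transform shows that it vanishes. Hence
$w=v$.
\done

\begin{thm}\label{counter}
For every $n\ge1$ and every indefinite signature, there is a compact convex
domain in $\mathbb R^{n+1}$ with real analytic boundary for which
$\cR^\perp/\cR$ is infinite-dimensional. In particular, the conjecture of
Cattaneo and Mnev is false.
\end{thm}

\paragraph{Proof.}
Choose linear coordinates $(t,y)\in\mathbb R\times\mathbb R^n$ in which $dt$
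is null. With $|y|$ the Euclidean norm, put
\[
U=\{t^2+|y|^4\le1\},\qquad w_j=(1-t^2)^{j+1/2}\quad(j\ge1).
\]
The domain is convex and its boundary is analytic. Each $w_j$ is in
$C^1(U)$, and solves the wave equation in the interior because it depends
only on $t$. Along $\partial U$,
\[
w_j=|y|^{4j+2},\qquad dw_j=-(2j+1)\,t\,|y|^{4j-2}\,dt,
\]
and these are polynomials. No nontrivial linear combination of the $w_j$ is
smooth at $(t,y)=(1,0)$. By Lemma \ref{singular}, their boundary data are
linearly independent in $\cR^\perp/\cR$.
\done

In this example $q$ is divisible by $|y|^2$, and condition (ii) of Theorem
\ref{main} fails.

\subsection{The Minkowski plane}

When $n=1$ we can say exactly which degeneracies do harm. Use null
coordinates $(x,t)$, so that $\Box$ is a multiple of $\partial_x\partial_t$.
We say that $\partial U$ has {\bfi finite type} if every null line has finite
order of contact with it at each common point. Every analytic boundary has
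finite type.

A {\bfi null chord} is a connected component $I$ of the intersection of $U$
with a null line. Say that the line is $t=0$. Let $a_1,\dots,a_r$ be the
points of $I\cap\partial U$, in order, and let $m_i\ge1$ be the order of
vanishing of $t|_{\partial U}$ at $a_i$. If $I$ is a single point, then
$m_1$ is even. Otherwise $m_1$ and $m_r$ are odd, and the other $m_i$ are
even. Define the {\bfi index} of the chord by
\[
d(I)=\begin{cases}
m_1/2&\text{if $I$ is a point},\\
\gcd(m_1,\dots,m_r)&\text{if $I$ is a segment}.
\end{cases}
\]

\begin{thm}\label{plane}
Let $U$ be a compact domain in the Minkowski plane with smooth boundary of
finite type. Then $\cR$ is Lagrangian if and only if every null chord has
index $1$.
\end{thm}

Thus a chord with a transverse end is always harmless, as is a chord whose
ends have orders $3$ and $5$. A chord that meets the boundary only at two
ends of order $3$ destroys the Lagrangian property.

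\paragraph{Proof.}
Given a chord $I$ in the line $t=0$, choose a thin rectangle
$N=(x_-,x_+)\times(-\epsilon,\epsilon)$ around it, whose sides $x=x_\pm$
lie outside $U$, such that $N\cap\partial U$ consists of $r$ arcs, one
through each $a_i$. On the $i$th arc we may choose a smooth parameter
$\sigma$ with $t=\pm\sigma^{m_i}$.

\smallskip\noindent\emph{Necessity.}
Suppose that $d=d(I)>1$. If $I$ is a segment, then $d$ is odd, and the real
root $t^{1/d}$ equals $\pm\sigma^{m_i/d}$ on the $i$th arc. If $I$ is a
point, we may assume that $t\ge0$ on $N\cap U$, and then $t^{1/d}=\sigma^2$
on the arc. In both cases $t^{1/d}$ is smooth on $N\cap\partial U$. Let
$\chi\in C^\infty_c(-\epsilon,\epsilon)$ equal $1$ near $0$. Define
$w=\chi(t)\,t\cdot t^{1/d}$ on $N\cap U$, and $w=0$ on the rest of $U$. Then
$w$ satisfies the hypotheses of Lemma \ref{singular} and is not $C^2$, so
$\cR\ne\cR^\perp$.

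\smallskip\noindent\emph{Sufficiency.}
Let $z\in H^1_U$ satisfy $\partial_x\partial_tz=1_Uf$ with $f$ smooth. By
Corollary \ref{criterion} and the symmetry between $x$ and $t$, it is enough
to show that $\partial_tz$ is smooth on $U$. Almost everywhere,
\[
\partial_tz(x,t)=\int_{-\infty}^x(1_Uf)(x',t)\,dx' .
\]
The right side is continuous, since each null line meets $\partial U$ in a
finite set. It vanishes outside $U$, and therefore on $\partial U$. Choose
$F\in C^\infty(\mathbb R^2)$ with $\partial_xF=f$ on $U$. Then
$G=F-\partial_tz$ is continuous on $U$, is constant on each chord parallel
to the $x$-axis, and equals $F$ on $\partial U$. We must show that $G$ is
smooth on $N\cap U$ for each such chord $I$.

The set $N\cap U\cap\{t\ne0\}$ is a finite union of strips swept out by
chords. Each strip is bounded on the left and on the right by a half of one
of the $r$ arcs. On the $j$th strip, $G$ is a function $G_j(t)$, obtained by
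evaluating $F$ at $\sigma=\pm|t|^{1/m_i}$ on either bounding half-arc. So
$G_j$ is smooth for $t\ne0$, and has an asymptotic expansion in nonnegative
rational powers of $|t|$ which may be differentiated term by term. Both
half-arcs must give the same expansion.

Fix an exponent $\alpha$, and consider the coefficient of $|t|^\alpha$ in
the two expansions given by the halves of the $i$th arc. Both coefficients
vanish unless $\alpha m_i\in\mathbb Z$, and in that case they differ by the
factor $(-1)^{\alpha m_i}$. The strips and arcs form a single closed chain,
running along $I$ on the side $t>0$ and back on the side $t<0$. (If $I$ is a
point, the chain consists of one strip and one arc.) Hence, if $|t|^\alpha$
occurs in one strip, it occurs in all of them, and $\alpha m_i\in\mathbb Z$
for every $i$. If $I$ is a point, $\alpha m_1$ must moreover be even. In
either case $\alpha\,d(I)\in\mathbb Z$, so $\alpha$ is an integer.

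For integer $\alpha$, the factor $(-1)^{\alpha m_i}$ equals $1$ at the
points of even order. At the ends of a segment it equals $(-1)^\alpha$,
which is the factor relating $|t|^\alpha$ to $t^\alpha$ for $t<0$. Thus all
the $G_j$ have the same formal power series in $t$. Let $h(t)$ be a smooth
function with this Taylor series. Then $G-h(t)$ is continuous on $N\cap U$
and smooth for $t\ne0$, and it tends to zero with all its derivatives as
$t\to0$. It is therefore smooth on $N\cap U$, and so is $G$.
\done

\section{Concluding Remarks}

\paragraph{Degenerate boundaries.}
Theorem \ref{weak} applies to every nontrapping domain, and Theorem
\ref{counter} shows that the closure in it cannot be omitted. For $n\ge2$,
however, our condition for $\cR$ itself to be Lagrangian is only shown to be
sufficient. We do not have a geometric condition that is also necessary.
Theorem \ref{plane} suggests that such a condition would involve all the
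contacts of a ray with the boundary. Plane boundaries with contact of
infinite order are not classified here either.

\paragraph{Nonlinear equations.}
Like the multisymplectic form formula, our theorems concern the first
variations at a given solution, and they apply to nonlinear Lagrangians in
that sense. We have not studied whether the boundary data of the nonlinear
solutions form a manifold.

\paragraph{Gauge theories.}
A local gauge symmetry gives singular, compactly supported solutions of
$Jz=0$, so (\ref{gain}) fails. An extension to Yang--Mills fields or gravity
would need a version of Lemma \ref{key} modulo gauge transformations
supported in $U$.

\subsection*{References}
\addcontentsline{toc}{section}{References}
\begin{description}

\item Burskii, V.P. [1996] On boundary-value problems for a second-order
differential equation with complex coefficients in a plane domain.
{\it Ukrain. Mat. Zh.} {\bf 48}, no.~11.

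\item Burskii, V.P. [2007] Boundary properties of solutions of differential
equations and general boundary-value problems. {\it Trans. Moscow Math.
Soc.} {\bf 68}, 163--200.

\item Cattaneo, A.S. and P. Mnev [2014] Wave relations. {\it Comm. Math.
Phys.} {\bf 332}, 1083--1111.

\item Cattaneo, A.S., P. Mnev and N. Reshetikhin [2012] Classical and
quantum Lagrangian field theories with boundary. arXiv:1207.0239.

\item Dencker, N. [1982] On the propagation of polarization sets for systems
of real principal type. {\it J. Funct. Anal.} {\bf 46}, 351--372.

\item Duistermaat, J.J. [1996] {\it Fourier Integral Operators.}
Birkh\"auser.

\item Duistermaat, J.J. and L. H\"ormander [1972] Fourier integral operators
II. {\it Acta Math.} {\bf 128}, 183--269.

\item H\"ormander, L. [1955] On the theory of general partial differential
operators. {\it Acta Math.} {\bf 94}, 161--248.

\item H\"ormander, L. [1985] {\it The Analysis of Linear Partial
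Differential Operators IV.} Springer-Verlag.

\item Lawruk, B., J. \'Sniatycki and W.M. Tulczyjew [1975] Special
symplectic spaces. {\it J. Differential Equations} {\bf 17}, 477--497.

\item Malgrange, B. [1966] {\it Ideals of Differentiable Functions.} Oxford
University Press.

\item Marsden, J.E., G.W. Patrick and S. Shkoller [1998] Multisymplectic
geometry, variational integrators, and nonlinear PDEs. {\it Comm. Math.
Phys.} {\bf 199}, 351--395.

\item Melrose, R.B. and G.A. Uhlmann [1979] Lagrangian intersection and the
Cauchy problem. {\it Comm. Pure Appl. Math.} {\bf 32}, 483--519.

\item Schaefer, H.H. [1971] {\it Topological Vector Spaces.}
Springer-Verlag.

\item Titchmarsh, E.C. [1939] {\it The Theory of Functions.} Second Edition,
Oxford University Press.

\item Vankerschaver, J., C. Liao and M. Leok [2013] Generating functionals
and Lagrangian partial differential equations. {\it J. Math. Phys.}
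{\bf 54}, 082901.

\item Vishik, M.I. [1952] On general boundary problems for elliptic
differential equations. {\it Trudy Moskov. Mat. Obshch.} {\bf 1}, 187--246.

\end{description}
\end{document}
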